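\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[A short proof of weighted mixed-norm estimates]{A short proof of weighted mixed-norm estimates for parabolic equations with local and non-local time derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim on weighted mixed-norm estimates and solvability for nondivergence form parabolic equations with a time derivative of order $\alpha\in(0,1]$. The leading coefficients are measurable in time and have small mean oscillations in space. The proof rests on a pointwise kernel bound for each dyadic block of spatial frequencies. It treats all $\alpha$ at once and uses no earlier estimate or solvability result for parabolic equations.
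\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
-\partial_t^\alpha u+a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u=f
\end{equation}
in $(0,T)\times\bR^d$ with zero initial data. Here $\partial_t^\alpha$ is the Caputo derivative if $\alpha\in(0,1)$ and the ordinary derivative if $\alpha=1$. Dong and Kim \cite{DK21} proved that \eqref{eq} has maximal regularity in $L_p(L_q)$, for all $p,q\in(1,\infty)$ and with Muckenhoupt weights in both variables, when the $a^{ij}$ are measurable in $t$ and have small mean oscillations in $x$. Our purpose is to prove this theorem, in full, by a shorter and more direct argument.

For $\alpha=1$, this class of coefficients and its treatment by sharp functions are due to Krylov \cite{Kr}, and the weighted mixed-norm theory was developed in \cite{DK18}. For fractional derivatives, mixed-norm estimates were derived from the fundamental solution of $-\partial_t^\alpha+\Delta$ by Kim, Kim, and Lim \cite{KKL}, who allowed coefficients piecewise continuous in $t$. Han, Kim, and Park \cite{HKP} included weights in the case of the Laplacian. Coefficients measurable in $t$ were reached in \cite{DK19}, in unweighted $L_p$, by a level set argument.

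The proof in \cite{DK21} takes as input the $L_p$ theory and the embedding theorems of \cite{DK19}, as well as Zacher's theory of weak solutions \cite{Za}. It splits the solution by solving a Dirichlet problem. One part is estimated by a bootstrap in the integrability exponent, and the other by an infinite sequence of cutoffs in time. Mean oscillation estimates were later used for more general coefficients in \cite{DK23}, and for operators non-local in space by Dong and Ryu \cite{DR}. Kernels are avoided in this line of work for a reason recently stressed by Choi and Ryu \cite{CR}. Even if $a^{ij}=a^{ij}(t)$, the Fourier transform in $x$ leads to the operator
$$
\partial_t^\alpha+a^{ij}(t)\xi_i\xi_j,
$$
which is not inverted by the usual exponential formula when $\alpha<1$.

Our observation is that no closed formula is needed. A Neumann series shows that the Green function of this operator is dominated by a Mittag-Leffler kernel, and that this remains true for complex $\xi$ near a real annulus. Cauchy's inequalities then bound all its $\xi$-derivatives. Thus each dyadic block of the map $f\mapsto D^2u$ has a kernel with an explicit integrable majorant. For general coefficients, we estimate the mean oscillation of $D^2u$ by splitting $u$ into low and high spatial frequencies. The low frequencies need only a Poincar\'e inequality. For the high frequencies, we freeze the coefficients in $x$ on one cylinder and use the kernel bound. No boundary value problem, interior estimate, embedding theorem, bootstrap, or partition of unity is involved. We quote only standard inequalities of harmonic analysis, listed in Section \ref{sec2}, and the classical formula \eqref{ML}.

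Several of the ideas have precedents. The sharp function scheme is Krylov's \cite{Kr}. The use of a product maximal function to absorb the memory of $\partial_t^\alpha$, and of time stepping to remove the norm of $u$, is taken from \cite{DK21}. Freezing coefficients of small mean oscillation in a singular integral goes back to Chiarenza, Frasca, and Longo \cite{CFL}. For $\alpha=1$, domination of time kernels by maximal functions was exploited by Gallarati and Veraar \cite{GV}. Adding a large constant before iterating is a familiar device in comparison principles; see, for example, \cite{LY}. The work closest to Section \ref{sec3} is \cite{CR}. There a norm equivalent to the spatial $L_\infty$-norm of each dyadic block is controlled by a Mittag-Leffler kernel through a maximum principle, which gives estimates in H\"older--Zygmund spaces. Our bound is pointwise in $x$, and this is what allows both square functions and localization.

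Section \ref{sec2} contains the notation, the theorem, and the quoted inequalities. The kernel bound is proved in Section \ref{sec3}, the mean oscillation estimate in Section \ref{sec4}, and the theorem in Section \ref{sec5}.

\section{Notation and main result}\label{sec2}

Fix $\alpha\in(0,1]$ and $T\in(0,\infty)$. For $\beta,t>0$, put $e_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $I^\beta y=e_\beta*y$, where convolutions in time are taken over $(0,t)$. Let $I^0$ be the identity. Recall that $e_\beta*e_\gamma=e_{\beta+\gamma}$. We set
$$
\cC_T=\{u\in C_0^\infty([0,T]\times\bR^d):u(0,\cdot)=0\}.
$$
For $u\in\cC_T$, the derivative $\partial_t^\alpha u=I^{1-\alpha}\partial_tu$ satisfies
\begin{equation}\label{inv}
\partial_t^\alpha u=\partial_tI^{1-\alpha}u,\qquad u=I^\alpha\partial_t^\alpha u.
\end{equation}
Functions on $(0,T)\times\bR^d$, such as $u$, $D^2u$, and $\partial_t^\alpha u$, are always extended by zero to $\bR^{d+1}$.

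The average of $g$ over a set $E$ is denoted by $(g)_E$. A weight $\omega$ on $\bR^k$ belongs to $A_p(\bR^k)$ if
$$
[\omega]_{A_p}=\sup_B\,(\omega)_B\big(\omega^{-1/(p-1)}\big)_B^{p-1}<\infty,
$$
where $B$ runs over all balls. For $w=w_1(t)w_2(x)$ with $w_1\in A_p(\bR)$ and $w_2\in A_q(\bR^d)$, the norm of $L_{p,q,w}$ is\footnote{The letters $p$ and $q$ are transposed in the displayed definition of this norm in the preprint version of \cite{DK21}. We pair each exponent with its own weight class, as the theorem and its proof there require.}
$$
\|g\|_{p,q,w}=\bigg(\int_{\bR}\Big(\int_{\bR^d}|g(t,x)|^qw_2(x)\,dx\Big)^{p/q}w_1(t)\,dt\bigg)^{1/p}.
$$
The space $\bH^{\alpha,2}_{p,q,w,0}((0,T)\times\bR^d)$ is the completion of $\cC_T$ in the norm on the left-hand side of \eqref{main} below. Convergence in $L_{p,q,w}$ implies convergence in $L_1$ on bounded sets. Hence the elements of this space are functions, and $Du$, $D^2u$, and $\partial_t^\alpha u=\partial_tI^{1-\alpha}u$ are derivatives in the sense of distributions.

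For $z=(t,x)$, we write $Q_r(z)=(t-r^{2/\alpha},t)\times B_r(x)$. The coefficients are real measurable functions on $\bR^{d+1}$ such that, for some $\delta\in(0,1)$ and $K_0>0$,
\begin{equation}\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad|a^{ij}|\le\delta^{-1},\qquad|b^i|,|c|\le K_0.
\end{equation}

\begin{assumption}[$\gamma_0$]\label{ass}
For some $R_0\in(0,1]$, all $R\in(0,R_0]$, all $z_0=(t_0,x_0)\in\bR^{d+1}$, and all $i,j$,
$$
\big(|a^{ij}-\bar a^{ij}|\big)_{Q_R(z_0)}\le\gamma_0,\qquad\text{where}\quad\bar a^{ij}(t)=\big(a^{ij}(t,\cdot)\big)_{B_R(x_0)}.
$$
\end{assumption}

We shall prove the following result, which is the main theorem of \cite{DK21}.

\begin{theorem}\label{thm}
Let $\alpha\in(0,1]$, $T\in(0,\infty)$, and $p,q\in(1,\infty)$. Let $w=w_1(t)w_2(x)$ with $[w_1]_{A_p},[w_2]_{A_q}\le K_1$. There is $\gamma_0=\gamma_0(d,\delta,\alpha,p,q,K_1)\in(0,1)$ with the following property. If \eqref{ell} and Assumption \ref{ass} $(\gamma_0)$ hold, then for each $f\in L_{p,q,w}((0,T)\times\bR^d)$ equation \eqref{eq} has exactly one solution $u\in\bH^{\alpha,2}_{p,q,w,0}((0,T)\times\bR^d)$, and
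\begin{equation}\label{main}
\|\partial_t^\alpha u\|_{p,q,w}+\|u\|_{p,q,w}+\|Du\|_{p,q,w}+\|D^2u\|_{p,q,w}\le N\|f\|_{p,q,w}
\end{equation}
with $N=N(d,\delta,\alpha,p,q,K_1,K_0,R_0,T)$.
\end{theorem}

We close this section with the harmonic analysis used in the proof. Let $M_t$ and $M_x$ be the uncentered Hardy--Littlewood maximal operators in $t$ and in $x$, and put
$$
\cM=M_tM_x,\qquad\cM_\sigma g=(\cM|g|^\sigma)^{1/\sigma}\quad(\sigma>1).
$$
Then $(|g|)_Q\le\cM g(z)\le\cM_\sigma g(z)$ for every cylinder $Q\ni z$. If $\phi(t)$ and $\theta(x)$ are nonnegative nonincreasing functions of $|t|$ and $|x|$, respectively, then \cite[Theorem 2.1.10]{Gr}, applied in each variable, gives
\begin{equation}\label{maj}
\int_{\bR^{d+1}}\phi(t-s)\theta(x-y)|g(s,y)|\,dy\,ds\le\|\phi\|_{L_1}\|\theta\|_{L_1}\cM g(t,x).
\end{equation}
We also use this inequality in $t$ or $x$ alone.

Fix a radial $\varphi\in C_0^\infty(B_2)$ equal to $1$ in $B_1$. For $n\in\bZ$, let $P_n$ be the Fourier multiplier in $x$ with symbol $\varphi(2^{-n}\xi)$, and let $\Delta_n=P_n-P_{n-1}$. The symbol $\psi_n$ of $\Delta_n$ vanishes unless $2^{n-1}<|\xi|<2^{n+1}$. For $p_0\in(1,\infty)$ and $g,g_n\in L_{p_0}=L_{p_0}(\bR^{d+1})$, we have, with $N=N(d,p_0)$,
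\begin{gather}
N^{-1}\|g\|_{L_{p_0}}\le\Big\|\Big(\sum_n|\Delta_ng|^2\Big)^{1/2}\Big\|_{L_{p_0}}\le N\|g\|_{L_{p_0}},\label{LP}\\
\Big\|\Big(\sum_n|\cM g_n|^2\Big)^{1/2}\Big\|_{L_{p_0}}\le N\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_{L_{p_0}}.\label{VV}
\end{gather}
These are the Littlewood--Paley inequality in $x$ and the vector-valued maximal inequality of Fefferman and Stein in each variable \cite[Theorems 6.1.2 and 5.6.6]{Gr}.

Finally, let $\Omega_T=(-\infty,T)\times\bR^d$ and
$$
\osc(h,Q)=\big(|h-(h)_Q|\big)_Q,\qquad h^\#(z)=\sup_{z\in Q\subset\Omega_T}\osc(h,Q),
$$
where $Q$ runs over the cylinders $Q_\rho(z_0)$, and $h^\#=0$ outside $\Omega_T$. Note that $\osc(h,Q)\le2(|h-C|)_Q$ for every constant $C$. For $p,q,w$ as in Theorem \ref{thm}, any $g$, and any bounded $h$ vanishing outside a bounded subset of $\Omega_T$,
\begin{equation}\label{W}
\|M_tg\|_{p,q,w}+\|M_xg\|_{p,q,w}\le N\|g\|_{p,q,w},\qquad\|h\|_{p,q,w}\le N\|h^\#\|_{p,q,w},
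\end{equation}
where $N=N(d,\alpha,p,q,K_1)$. For $p=q$, the first inequality is Muckenhoupt's theorem \cite[Theorem 7.1.9]{Gr}. The second is then the weighted Fefferman--Stein theorem on $\Omega_T$, which is a space of homogeneous type of infinite measure for the distance $\max\{|t-s|^{\alpha/2},|x-y|\}$. Rubio de Francia's extrapolation in $t$ gives both for $p\ne q$; see \cite[Theorem 2.5 and Corollary 2.7]{DK18}.

\section{Kernel estimates for coefficients depending only on time}\label{sec3}

In this section $a^{ij}=a^{ij}(t)$, and constants do not depend on $T$. For $\lambda\ge0$ and $t>0$, consider the Mittag-Leffler kernel
$$
k_\lambda(t)=\sum_{m=0}^\infty(-\lambda)^me_{\alpha(m+1)}(t).
$$
The series is entire in $\lambda$. Convolving term by term, we find
\begin{equation}\label{res}
k_\lambda=e_\alpha-\lambda k_\lambda*e_\alpha,\qquad\partial_\lambda^nk_\lambda=(-1)^nn!\,k_\lambda^{*(n+1)},
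\end{equation}
where $k^{*n}$ is the $n$-fold convolution power. If $\alpha=1$, then $k_\lambda(t)=e^{-\lambda t}$. If $\alpha<1$, inversion of the Laplace transform $1/(z^\alpha+\lambda)$ gives the classical formula (see \cite{GM})
\begin{equation}\label{ML}
k_\lambda(t)=\frac{\sin\alpha\pi}{\pi}\int_0^\infty\frac{e^{-t\tau}\,\tau^\alpha\,d\tau}{\tau^{2\alpha}+2\lambda\tau^\alpha\cos\alpha\pi+\lambda^2}.
\end{equation}
The denominator is at least $\sin^2(\alpha\pi)\max\{\tau^{2\alpha},\lambda^2\}$. Hence, for all $\alpha\in(0,1]$ and $\lambda>0$,
\begin{equation}\label{kb}
0<k_\lambda(t)\le N(\alpha)\min\{t^{\alpha-1},\lambda^{-2}t^{-1-\alpha}\}.
\end{equation}

\begin{lemma}\label{lem-ode}
Let $0<\lambda<\Lambda$, and let $\mu:(0,T)\to\bC$ be measurable with $|\Lambda-\mu|\le\Lambda-\lambda$. For $0<s<t<T$, set
$$
G_0(t,s)=k_\Lambda(t-s),\qquad G_{n+1}(t,s)=\int_s^tk_\Lambda(t-\tau)\big(\Lambda-\mu(\tau)\big)G_n(\tau,s)\,d\tau.
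$$
Then $G(t,s)=\sum_{n\ge0}G_n(t,s)$ converges uniformly with respect to such $\mu$, and
$$
|G(t,s)|\le k_\lambda(t-s).
$$
If $y\in C^1([0,T])$, $y(0)=0$, and $\partial_t^\alpha y+\mu y=g$, then $y(t)=\int_0^tG(t,s)g(s)\,ds$.
\end{lemma}

\begin{proof}
Since $k_\Lambda>0$, induction gives $|G_n(t,s)|\le(\Lambda-\lambda)^nk_\Lambda^{*(n+1)}(t-s)$. By \eqref{res}, Taylor's expansion at $\Lambda$ reads
\begin{equation}\label{taylor}
\sum_{n=0}^\infty(\Lambda-\lambda)^nk_\Lambda^{*(n+1)}=k_\lambda.
\end{equation}
This proves the assertions about $G$. By \eqref{res} and $y=e_\alpha*\partial_t^\alpha y$, we have $k_\Lambda*\partial_t^\alpha y=y-\Lambda k_\Lambda*y$. Therefore
$$
y=k_\Lambda*g+k_\Lambda*\big((\Lambda-\mu)y\big).
$$
Iterating this identity gives the formula for $y$. Indeed, the remainder after $n$ steps is at most $(\Lambda-\lambda)^n\|k_\Lambda^{*n}\|_{L_1}\sup|y|$, which tends to zero because the positive series \eqref{taylor} has an integrable sum.
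\end{proof}

For $l\in\bZ$, put
$$
\phi_l(t)=\min\{4^l|t|^{\alpha-1},4^{-l}|t|^{-1-\alpha}\},\qquad\theta_l(x)=2^{ld}(1+2^l|x|)^{-d-1}.
$$
These functions are radially nonincreasing, and their integrals are finite and independent of $l$. The next proposition is the key step.

\begin{proposition}\label{prop-ker}
For each $l\in\bZ$, there is a matrix-valued kernel $H_l(t,s,x)$, $0<s<t<T$, whose Fourier transform in $x$ vanishes wherever $\psi_l$ does, such that
\begin{equation}\label{ker}
|H_l(t,s,x)|\le N(d,\delta,\alpha)\,\phi_l(t-s)\,\theta_l(x),
\end{equation}
and such that the operator
$$
\cG_lg(t,x)=\int_0^t\int_{\bR^d}H_l(t,s,x-y)g(s,y)\,dy\,ds
$$
satisfies $\Delta_lD^2u=\cG_lg$ whenever $u\in\cC_T$ and $g=-\partial_t^\alpha u+a^{ij}(t)D_{ij}u$.
\end{proposition}

\begin{proof}
Set $\mu(t,\zeta)=a^{ij}(t)\zeta_i\zeta_j$ for $\zeta\in\bC^d$, and let
$$
\lambda=4^l\delta/8,\qquad\Lambda=4^{l+1}d/\delta,\qquad\varepsilon=\delta^2/(40d).
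$$
Let $\xi\in\bR^d$ with $2^{l-1}\le|\xi|\le2^{l+1}$. Then $2\lambda\le\mu(t,\xi)\le\Lambda$. In the complex ball $|\zeta-\xi|<\varepsilon2^l$ we have
$$
|\mu(t,\zeta)-\mu(t,\xi)|\le d\delta^{-1}|\zeta-\xi|(|\zeta|+|\xi|)\le\lambda,
$$
and hence $|\Lambda-\mu(t,\zeta)|\le\Lambda-\lambda$. Let $G(t,s,\zeta)$ be the function given by Lemma \ref{lem-ode} for $\mu(\cdot,\zeta)$. In this ball it is a uniform limit of polynomials in $\zeta$, so it is holomorphic, and it is bounded by $k_\lambda(t-s)$. By Cauchy's inequalities,
\begin{equation}\label{cauchy}
|D_\xi^mG(t,s,\xi)|\le N2^{-lm}k_\lambda(t-s),\qquad0\le m\le d+1.
\end{equation}
Define
$$
H_l(t,s,x)=(2\pi)^{-d}\int_{\bR^d}e^{ix\cdot\xi}\,\psi_l(\xi)\,(\xi\otimes\xi)\,G(t,s,\xi)\,d\xi.
$$
Integrating by parts up to $d+1$ times and using \eqref{cauchy}, we get
$$
|H_l(t,s,x)|\le N4^lk_\lambda(t-s)\theta_l(x).
$$
Together with \eqref{kb}, this gives \eqref{ker}. Finally, the Fourier transform of $u$ in $x$ satisfies $\partial_t^\alpha\hat u+\mu(t,\xi)\hat u=-\hat g$. By Lemma \ref{lem-ode}, on the support of $\psi_l$,
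$$
\widehat{D^2u}(t,\xi)=(\xi\otimes\xi)\int_0^tG(t,s,\xi)\hat g(s,\xi)\,ds.
$$
As $g$ is bounded with bounded support, Fubini's theorem yields $\Delta_lD^2u=\cG_lg$.
\end{proof}

\begin{lemma}\label{lem-G}
Let $p_0\in(1,\infty)$ and $g\in L_{p_0}((0,T)\times\bR^d)$. The following hold with $N=N(d,\delta,\alpha,p_0)$.
\begin{enumerate}
\item[(i)] $\|\sum_{l\in J}\cG_lg\|_{L_{p_0}}\le N\|g\|_{L_{p_0}}$ for every finite set $J\subset\bZ$.
\item[(ii)] If $g=0$ in $Q_R(z_0)$ and $2^lR\ge1$, then $|\cG_lg|\le N(2^lR)^{-1}\cM g$ in $Q_{R/2}(z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{ker} and \eqref{maj}, $|\cG_lg|\le N\cM g$. The operators $\Delta_m$ and $\cG_l$ commute, and their product is zero if $|l-m|\ge2$. Consequently
$$
\Big|\Delta_m\sum_{l\in J}\cG_lg\Big|\le\sum_{|l-m|\le1}|\cG_l\Delta_mg|\le N\cM\Delta_mg.
$$
Now apply \eqref{LP}, then \eqref{VV}, and then \eqref{LP} again.

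(ii) Let $(t,x)\in Q_{R/2}(z_0)$, $s<t$, and $(s,y)\notin Q_R(z_0)$. Then $t-s\ge(R/2)^{2/\alpha}$ or $|x-y|\ge R/2$. At such points the majorant $\phi_l\theta_l$ in \eqref{ker} is at most $\tilde\phi\,\theta_l+\phi_l\tilde\theta$, where
$$
\tilde\phi(t)=4^{-l}\max\{|t|,(R/2)^{2/\alpha}\}^{-1-\alpha},\qquad\tilde\theta(x)=2^{-l}\max\{|x|,R/2\}^{-d-1}.
$$
Since $\|\tilde\phi\|_{L_1}=N(2^lR)^{-2}$ and $\|\tilde\theta\|_{L_1}=N(2^lR)^{-1}$, the claim follows from \eqref{maj}.
\end{proof}

\section{Mean oscillation estimates}\label{sec4}

We now let $a^{ij}=a^{ij}(t,x)$ satisfy \eqref{ell} and Assumption \ref{ass} $(\gamma_0)$. In this section,
$$
u\in\cC_T,\qquad f=-\partial_t^\alpha u+a^{ij}D_{ij}u,
$$
and all cylinders lie in $\Omega_T$. Fix $\sigma\in(1,\infty)$ and $\kappa\in(0,1/2]$, and put
\begin{gather}
p_0=\frac{1+\sigma}2,\qquad\nu=\frac1{p_0}-\frac1\sigma,\qquad\beta=2\Big(d+\frac2\alpha\Big),\notag\\
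F=(\kappa+\kappa^{-\beta}\gamma_0^\nu)\,\cM_\sigma D^2u+\kappa^{-\beta}\cM_\sigma f.\label{F}
\end{gather}
The constants $N$ in this section depend only on $d$, $\delta$, $\alpha$, and $\sigma$. We write $r=2^{-n}$ for the spatial scale of $P_n$.

\subsection{Estimates of the low frequencies}

We begin with a Poincar\'e inequality in time.

\begin{lemma}\label{lem-poin}
Let $g$ be a bounded function on $\bR$ vanishing for $t\le0$, and let $y(t)=\int_{-\infty}^te_\alpha(t-s)g(s)\,ds$. For every interval $J=(t_0-\ell,t_0)$ and every $t_*\in J$, there is a constant $C$ such that
$$
(|y-C|)_J\le N(\alpha)\,\ell^\alpha M_tg(t_*).
$$
\end{lemma}

\begin{proof}
Write $y=y_1+y_2$, where $y_1$ and $y_2$ are the contributions of $s>t_0-2\ell$ and $s\le t_0-2\ell$. By Fubini's theorem,
$$
(|y_1|)_J\le N\ell^{\alpha-1}\int_{t_0-2\ell}^{t_0}|g|\,ds\le N\ell^\alpha M_tg(t_*).
$$
If $\alpha=1$, then $y_2$ is constant in $J$. If $\alpha<1$, then for $t\in J$,
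$$
|y_2'(t)|\le N\int_{\bR}\max\{|t_*-s|,\ell\}^{\alpha-2}|g(s)|\,ds\le N\ell^{\alpha-1}M_tg(t_*).
$$
In both cases we may take $C=y_2(t_*)$.
\end{proof}

For $m=1,2$, the derivatives of order $m$ of the kernel of $P_n$ are bounded by $Nr^{-m}\theta_n$. A translation by at most $2r$ changes $\theta_n$ by a bounded factor. Thus
\begin{equation}\label{bern}
|D^mP_ng(t,x)|\le Nr^{-m}M_xg(t,x_*)\qquad\text{if }|x-x_*|\le2r,\quad m=1,2.
\end{equation}

\begin{lemma}\label{lem-low}
If $\rho\le2\kappa r$ and $Q=Q_\rho(z_0)$, then $\osc(P_nD^2u,Q)\le N(F)_Q$.
\end{lemma}

\begin{proof}
Let $h=P_nD^2u$ and $z_*=(t_*,x_*)\in Q$. Since $\rho\le r$, \eqref{bern} gives
\begin{gather*}
|h(t,x)-h(t,x_*)|\le N(\rho/r)M_xD^2u(t,x_*)\quad\text{for }(t,x)\in Q,\\
|D^2P_n\partial_t^\alpha u|\le Nr^{-2}M_x\partial_t^\alpha u.
\end{gather*}
By \eqref{inv}, $h=I^\alpha D^2P_n\partial_t^\alpha u$. We average the first inequality over $Q$, and apply Lemma \ref{lem-poin} to $h(\cdot,x_*)$ with $\ell=\rho^{2/\alpha}$. The result is
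$$
\osc(h,Q)\le N(\rho/r)\,\cM D^2u(z_*)+N(\rho/r)^2\cM\partial_t^\alpha u(z_*).
$$
Because $|\partial_t^\alpha u|\le|f|+N|D^2u|$, the right-hand side is at most $NF(z_*)$. It remains to average over $z_*\in Q$.
\end{proof}

\subsection{Estimates of the high frequencies}

\begin{lemma}\label{lem-high}
If $r\le\kappa R_0$ and $\rho\ge\kappa r$, then
$$
\big(|D^2u-P_nD^2u|\big)_{Q_\rho(z_0)}\le N(F)_{Q_{2\rho}(z_0)}.
$$
\end{lemma}

\begin{proof}
Up to a null set, $Q_\rho(z_0)$ is covered by cylinders of radius $\kappa r$ that lie in $Q_{2\rho}(z_0)$ and overlap at most $N(d)$ times. It is therefore enough to prove
\begin{equation}\label{small}
\big(|D^2u-P_nD^2u|\big)_Q\le N(F)_Q
\end{equation}
for an arbitrary cylinder $Q=Q_{\kappa r}(z_1)$, $z_1=(t_1,x_1)$.

Set $R=r/\kappa\le R_0$, $Q_R=Q_R(z_1)$, and $\bar a^{ij}(t)=(a^{ij}(t,\cdot))_{B_R(x_1)}$. The $\bar a^{ij}$ satisfy \eqref{ell}, and we let $\cG_l$ be the corresponding operators from Proposition \ref{prop-ker}. Put
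$$
g=-\partial_t^\alpha u+\bar a^{ij}D_{ij}u=f+(\bar a^{ij}-a^{ij})D_{ij}u,\qquad g_1=g\chi_{Q_R},\qquad g_2=g-g_1.
$$
For $m>n$,
$$
P_mD^2u-P_nD^2u=\sum_{l=n+1}^m\cG_lg_1+\sum_{l=n+1}^m\cG_lg_2=:S_1+S_2.
$$
Since $Q\subset Q_{R/2}(z_1)$ and $|g_2|\le|f|+N|D^2u|$, Lemma \ref{lem-G} (ii) shows that, in $Q$,
$$
|S_2|\le N\sum_{l>n}(2^lR)^{-1}\cM g_2=N\kappa\,\cM g_2\le NF.
$$
Next, $|Q_R|/|Q|=\kappa^{-\beta}$. Lemma \ref{lem-G} (i) and H\"older's inequality give
\begin{align*}
(|S_1|)_Q&\le|Q|^{-1/p_0}\|S_1\|_{L_{p_0}}\le N\kappa^{-\beta}\big(|g|^{p_0}\big)_{Q_R}^{1/p_0}\\
&\le N\kappa^{-\beta}\Big[\big(|f|^\sigma\big)_{Q_R}^{1/\sigma}+\big(|a-\bar a|^{1/\nu}\big)_{Q_R}^\nu\big(|D^2u|^\sigma\big)_{Q_R}^{1/\sigma}\Big].
\end{align*}
As $a$ is bounded and $1/\nu>1$, Assumption \ref{ass} implies $(|a-\bar a|^{1/\nu})_{Q_R}\le N\gamma_0$. Hence $(|S_1|)_Q\le N\inf_QF$. Finally, $P_mD^2u\to D^2u$ uniformly as $m\to\infty$, and \eqref{small} follows.
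\end{proof}

\subsection{Estimate of the sharp function}

\begin{proposition}\label{prop-sharp}
With $F$ as in \eqref{F}, we have
$$
(D^2u)^\#\le N\cM F+N(\kappa R_0)^{-2}\cM M_xu.
$$
\end{proposition}

\begin{proof}
Let $z\in Q=Q_\rho(z_0)$, and choose $r=2^{-n}$ so that
$$
r\le\min\{\rho/\kappa,\kappa R_0\}<2r.
$$
By Lemma \ref{lem-high}, $\osc(D^2u-P_nD^2u,Q)\le N\cM F(z)$. If $\rho/\kappa<2r$, Lemma \ref{lem-low} gives the same bound for $\osc(P_nD^2u,Q)$. Otherwise $\kappa R_0<2r$, and \eqref{bern} gives $|P_nD^2u|\le N(\kappa R_0)^{-2}M_xu$. In that case
$$
\osc(P_nD^2u,Q)\le N(\kappa R_0)^{-2}\cM M_xu(z).
$$
Adding the two oscillations and taking the supremum over $Q$ completes the proof.
\end{proof}

\section{Weighted mixed-norm estimates}\label{sec5}

Let $p$, $q$, and $w$ be as in Theorem \ref{thm}, and write $\|\cdot\|=\|\cdot\|_{p,q,w}$. For $u\in\cC_T$, the functions $u$, $Du$, $D^2u$, and $\partial_t^\alpha u$ are bounded with bounded support. Thus all the norms absorbed below are finite.

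\begin{lemma}\label{lem-apr}
There is $\gamma_0=\gamma_0(d,\delta,\alpha,p,q,K_1)\in(0,1)$ such that, under Assumption \ref{ass} $(\gamma_0)$, every $u\in\cC_T$ satisfying \eqref{eq} obeys
\begin{equation}\label{apr}
\|\partial_t^\alpha u\|+\|Du\|+\|D^2u\|\le N\|f\|+N\|u\|.
\end{equation}
Here $N=N(d,\delta,\alpha,p,q,K_1,K_0,R_0)$ does not depend on $T$.
\end{lemma}

\begin{proof}
By the self-improvement of Muckenhoupt weights \cite[Corollary 7.2.6]{Gr}, there is $\sigma\in(1,\min\{p,q\})$ such that $w_1\in A_{p/\sigma}$ and $w_2\in A_{q/\sigma}$. Both $\sigma$ and the bounds for the new characteristics depend only on $d,p,q,K_1$. By \eqref{W} with the exponents $p/\sigma$ and $q/\sigma$, the operator $\cM_\sigma$ is bounded in $L_{p,q,w}$.

Apply Proposition \ref{prop-sharp} with $f_0=f-b^iD_iu-cu$ in place of $f$. By \eqref{W},
$$
\|D^2u\|\le N_0(\kappa+\kappa^{-\beta}\gamma_0^\nu)\|D^2u\|+N_0\kappa^{-\beta}\|f_0\|+N_0(\kappa R_0)^{-2}\|u\|,
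$$
where $N_0=N_0(d,\delta,\alpha,p,q,K_1)$. Choose $\kappa$, and then $\gamma_0$, so that the coefficient of $\|D^2u\|$ on the right is at most $1/2$. Using also the equation, we obtain
\begin{equation}\label{pre}
\|\partial_t^\alpha u\|+\|D^2u\|\le N\big(\|f\|+\|Du\|+\|u\|\big).
\end{equation}
Take $\eta\in C_0^\infty(B_1)$ with unit integral. For each $\varepsilon>0$, with $t$ suppressed,
$$
Du(x)=\varepsilon\int_0^1\!\!\int D^2u(x-\tau\varepsilon y)\,y\,\eta(y)\,dy\,d\tau+\varepsilon^{-1}\int u(x-\varepsilon y)D\eta(y)\,dy.
$$
Thus $|Du|\le N\varepsilon M_xD^2u+N\varepsilon^{-1}M_xu$, and so $\|Du\|\le N\varepsilon\|D^2u\|+N\varepsilon^{-1}\|u\|$. For small $\varepsilon$, this and \eqref{pre} give \eqref{apr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We take $\gamma_0$ from Lemma \ref{lem-apr}.

\emph{Step 1: the estimate.} By density, it suffices to prove \eqref{main} for $u\in\cC_T$, with $f$ defined by \eqref{eq}. Put
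$$
g_\tau=\chi_{\{t<\tau\}}\partial_t^\alpha u,\qquad Y(\tau)=\|g_\tau\|,
$$
so that $Y(\tau)=0$ for $\tau\le0$. Let $0<t<\tau\le T$ and $\varepsilon>0$. Splitting the integral $u=I^\alpha\partial_t^\alpha u$ at $s=t-\varepsilon$, we get
$$
|u(t,x)|\le N\varepsilon^\alpha M_tg_\tau(t,x)+N\varepsilon^{\alpha-1}T\,M_tg_{\tau-\varepsilon}(t,x).
$$
Hence
\begin{equation}\label{ub}
\|\chi_{\{t<\tau\}}u\|\le N\varepsilon^\alpha Y(\tau)+N\varepsilon^{\alpha-1}T\,Y(\tau-\varepsilon).
\end{equation}
Lemma \ref{lem-apr} on the interval $(0,\tau)$ now gives
$$
Y(\tau)\le N\|f\|+N\varepsilon^\alpha Y(\tau)+N\varepsilon^{\alpha-1}T\,Y(\tau-\varepsilon),
$$
with $N$ independent of $\tau$ and $\varepsilon$. Fix $\varepsilon$ so that $N\varepsilon^\alpha\le1/2$. After $\lceil T/\varepsilon\rceil$ iterations we reach $Y(T)\le N\|f\|$, where $N$ now also depends on $T$. Then $\|u\|\le N\|f\|$ by \eqref{ub}, and \eqref{apr} yields \eqref{main}. Uniqueness follows.

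\emph{Step 2: existence.} Convex combinations of the operator in \eqref{eq} and $-\partial_t^\alpha+\Delta$ satisfy \eqref{ell} and Assumption \ref{ass} with the same constants. By Step 1 and the method of continuity, we only need to solve
\begin{equation}\label{heat}
-\partial_t^\alpha u+\Delta u=f.
\end{equation}
By \eqref{main}, it is enough to do so for $f$ in the dense subspace $C_0^\infty((0,T)\times\bR^d)$. For such $f$, define
$$
\hat u(t,\xi)=-\int_0^tk_{|\xi|^2}(s)\hat f(t-s,\xi)\,ds.
$$
Positivity and \eqref{res} show that $0\le k_\lambda\le e_\alpha$ and $|\partial_\lambda^nk_\lambda|\le n!\,e_{\alpha(n+1)}$ for $\lambda\ge0$. Derivatives in $t$ fall on $\hat f$. Therefore $u$ is a smooth function of $t\in[0,T]$ with values in the Schwartz class, and $u(0,\cdot)=0$. The first identity in \eqref{res} gives $\hat u=-I^\alpha(\hat f+|\xi|^2\hat u)$. Applying $\partial_tI^{1-\alpha}$, we obtain \eqref{heat}.

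Finally, the $w_2$-measure of $B_R$ grows at most polynomially in $R$. Hence the functions $\varphi(x/R)u(t,x)\in\cC_T$ converge to $u$, as $R\to\infty$, in the norm on the left-hand side of \eqref{main}. Thus $u\in\bH^{\alpha,2}_{p,q,w,0}((0,T)\times\bR^d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFL}
F. Chiarenza, M. Frasca, and P. Longo, \emph{Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients}, Ricerche Mat. \textbf{40} (1991), 149--168.

\bibitem{CR}
J.-H. Choi and J. Ryu, \emph{A frequency localized maximum principle and its applications to time fractional equations with rough coefficients}, arXiv:2610.24476 (2026).

\bibitem{DK18}
H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DK19}
H. Dong and D. Kim, \emph{$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time}, Adv. Math. \textbf{345} (2019), 289--345.

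\bibitem{DK21}
H. Dong and D. Kim, \emph{An approach for weighted mixed-norm estimates for parabolic equations with local and non-local time derivatives}, Adv. Math. \textbf{377} (2021), 107494; arXiv:2003.08000.

\bibitem{DK23}
H. Dong and D. Kim, \emph{Time fractional parabolic equations with partially SMO coefficients}, arXiv:2303.01688 (2023).

\bibitem{DR}
H. Dong and J. Ryu, \emph{Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators}, arXiv:2608.24285 (2026).

\bibitem{GV}
C. Gallarati and M. Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, Potential Anal. \textbf{46} (2017), 527--567.

\bibitem{GM}
R. Gorenflo and F. Mainardi, \emph{Fractional calculus: integral and differential equations of fractional order}, in: Fractals and Fractional Calculus in Continuum Mechanics, Springer, Vienna, 1997, 223--276.

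\bibitem{Gr}
L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Graduate Texts in Mathematics 249, Springer, New York, 2014.

\bibitem{HKP}
B.-S. Han, K.-H. Kim, and D. Park, \emph{Weighted $L_q(L_p)$-estimate with Muckenhoupt weights for the diffusion-wave equations with time-fractional derivatives}, J. Differential Equations \textbf{269} (2020), 3515--3550.

\bibitem{KKL}
I. Kim, K.-H. Kim, and S. Lim, \emph{An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients}, Adv. Math. \textbf{306} (2017), 123--176.

\bibitem{Kr}
N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{LY}
Y. Luchko and M. Yamamoto, \emph{On the maximum principle for a time-fractional diffusion equation}, Fract. Calc. Appl. Anal. \textbf{20} (2017), 1131--1145.

\bibitem{Za}
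R. Zacher, \emph{Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces}, Funkcial. Ekvac. \textbf{52} (2009), 1--18.

\end{thebibliography}

\end{document}
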